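\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{problem}{Problem}[section]
\newtheorem{question}[problem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cc}{\mathcal C}
\newcommand{\cl}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\sm}{\setminus}
\newcommand{\dimb}{\dim_B}
\DeclareMathOperator{\tr}{tr}

\title{On the continua that Brownian motion can cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a continuum carries a local effective resistance of finite box dimension if and only if it is, in some compatible metric, a H\"older curve of exponent greater than $1/2$. It is then covered in finite expected time by a symmetric diffusion, and the best H\"older exponent determines the infimum of the spectral dimensions of such diffusions. The exponent $1/2$ is a barrier for all strong Markov processes with continuous paths, symmetric or not, and no such process is space-filling.
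\end{abstract}

\section{Introduction}

Much effort has gone into carrying effective resistance and Brownian motion from finite graphs over to more general spaces. The classical constructions rely on self-similarity \cite{BaPe,KigBook}. Georgakopoulos \cite{gl} used a bound on the size of the space instead: he defined effective resistance on every graph-like continuum (in the sense of Thomassen and Vella \cite{ThVe}) of finite length. On this basis, Georgakopoulos and Kolesko \cite{bmg} constructed a strong Markov process with continuous paths that covers such a space in finite expected time. Both objects also exist on the Sierpinski gasket, which is not graph-like. In this paper we ask on which continua they exist, and we find that the answer is governed by a single topological invariant.

Following Banakh and Tuncali \cite{BaTu}, define the (topological) \emph{H\"older dimension} $h(X)$ of a continuum $X$ to be the infimum of the numbers $p\geq 1$ for which there are a compatible metric $d$ and a surjection $\gamma:[0,1]\to X$ with
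\begin{equation}\label{holder}
d(\gamma(s),\gamma(t))\leq |s-t|^{1/p}\qquad\text{for all } s,t\in[0,1].
\end{equation}
If there is no such $p$, then $h(X)=\infty$. A continuum of finite length is a Lipschitz image of an interval and so has $h=1$. By \cite[Theorem~1.2]{gl}, every graph-like continuum has $h=1$ too.

Our first result is a characterisation. In it, `effective resistance' takes the form of a local resistance form in Kigami's sense, whose resistance metric is required to induce the topology. Box dimension means upper box dimension. The spectral dimension is the infimum of the $\nu$ for which the heat kernel is uniformly $O(t^{-\nu/2})$ as $t\to0$. Precise definitions are in Section~\ref{prel}.

\begin{theorem}\label{main}
For every continuum $X$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $h(X)<2$;
\item $X$ has a compatible geodesic metric of box dimension less than $2$;
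\item $X$ carries a local resistance form whose resistance metric has finite box dimension;
\item $X$ carries a symmetric diffusion of spectral dimension less than $2$.
\end{enumerate}
If these hold and $h=h(X)$, then the infima of the dimensions in {\rm(ii), (iii)} and {\rm(iv)} are $h$, $h/(2-h)$ and $h$ respectively.
\end{theorem}

No self-similarity, doubling or ramification hypothesis is made. Szpilrajn's theorem identifies the infimum of the Hausdorff dimensions of the metrics of a space with its topological dimension \cite{HuWa}. The corresponding statement for the spectral dimension turns out to be the following.

\begin{corollary}\label{szp}
The infimum of the spectral dimensions of the symmetric diffusions on a Peano continuum $X$ is $\min\{h(X),2\}$.
\end{corollary}

One might hope to cover more spaces by giving up symmetry, for instance by adding a strong drift along a Peano curve. Our second result limits what can be gained. By a \emph{diffusion} we mean any time-homogeneous strong Markov process with continuous paths; it need not be symmetric or Feller.

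\begin{theorem}\label{trace}
Let $Z$ be a diffusion on a Polish space, started at any point. Then almost surely, for every $T<\infty$, the trace $Z[0,T]$ has topological dimension at most $1$ and H\"older dimension at most $2$.
\end{theorem}

In particular, by Baire's theorem, no diffusion fills an open subset of the plane, even in infinite time. Together, the two theorems locate the threshold for covering.

\begin{theorem}\label{cover}
Let $X$ be a continuum.
\begin{enumerate}[\rm(i)]
\item If $h(X)<2$, then for every probability measure $\mu$ of full support there is a $\mu$-symmetric Feller diffusion on $X$ that has a jointly continuous heat kernel and covers $X$ in finite expected time, uniformly in the starting point.
\item If $h(X)>2$, then $X$ carries no local resistance form, and no diffusion covers $X$ in finite time with positive probability.
\end{enumerate}
\end{theorem}

Part (i) applies, for example, to every connected attractor of finitely many contractions whose Lipschitz constants $r_i$ satisfy $\sum r_i^2<1$, since Badger and Vellis \cite{BaVe} showed that these are H\"older curves of exponent greater than $1/2$. Part (ii) applies to some very thin spaces: we exhibit one that, like graph-like continua, has a basis of open sets with finite frontiers. When $h(X)=2$, the invariant does not decide whether $X$ can be covered, and we give examples of both kinds. Our hypothesis being topological, our processes are not canonical, in contrast to that of \cite{bmg}.

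\medskip
The main step in the proof of Theorem~\ref{main} is (i)$\Rightarrow$(ii), carried out in Section~\ref{geod}. It is a version, with sharp control of the dimension, of the theorem of Bing \cite{Bing} and Moise \cite{Moise} that every Peano continuum has a compatible geodesic metric. The difficulty is that a H\"older curve need not contain any rectifiable arc. Once a geodesic metric is available, the resistance form is obtained from the energy of a weighted tree, as in Kigami's work on dendrites \cite{KigDen}.

The easy implication (ii)$\Rightarrow$(i) is due to Banakh and Tuncali \cite{BaTu}. Hinz, Kelleher and Teplyaev \cite{HKT} showed that a local resistance form on a compact space gives rise to a geodesic metric, and our proof of (iv)$\Rightarrow$(ii) adds a volume estimate to their construction. The closest earlier relations between the spectral dimension and a geometric invariant that we know of are the inequalities of Kigami \cite{KigPar} and Sasaya \cite{Sas}. They concern the conformal dimension, which is an invariant of doubling spaces under quasisymmetries.

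\section{Preliminaries}\label{prel}

\subsection{Standard definitions and facts}

A \emph{continuum} is a compact connected metrizable space. Except for the traces in Theorem~\ref{trace}, our continua have more than one point. A \emph{Peano continuum} is a locally connected one; equivalently, it is a continuous image of $[0,1]$. A metric is \emph{compatible} if it induces the given topology. We use three elementary facts freely. A continuous surjection from a compact interval onto a metric space is a quotient map. If a connected set is covered by finitely many closed sets, then its diameter, in any pseudometric, is at most the sum of theirs. A compact metric space in which every two points have a midpoint is geodesic \cite{BBI}.

For a pseudometric $\rho$ on $X$, which may take the value $\infty$, let $N(\rho,r)$ be the least number of closed $\rho$-balls of radius $r$ that cover $X$. The \emph{box dimension} of $\rho$ is
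$$\dimb\rho:=\limsup_{r\to0}\frac{\log N(\rho,r)}{\log(1/r)}.$$
We write $|A|$ for the Lebesgue measure of $A$. The letter $C$ denotes constants that may change from line to line.

\begin{lemma}\label{lsc}
Let $\rho$ be a lower semicontinuous pseudometric on a continuum $X$ with $N(\rho,r)<\infty$ for every $r>0$. Then $\rho$ is finite and continuous. If it separates points, then it is compatible.
\end{lemma}
\begin{proof}
Closed $\rho$-balls are closed in $X$, so $\rho$ is finite by connectedness. Given $x$ and a finite cover by closed balls of radius $r$, the complement of the union of the balls that miss $x$ is a neighbourhood of $x$ on which $\rho(x,\cdot)\leq2r$. By the triangle inequality, $\rho$ is continuous. A continuous metric on a compact space is compatible.
\end{proof}

\subsection{Diffusions and resistance forms}

A \emph{diffusion} on a Polish space $S$ is a family $(\Pb_x)_{x\in S}$ of laws for a continuous path $Z:[0,\infty)\to S$ with the following properties. The map $x\mapsto\Pb_x$ is Borel, and $\Pb_x(Z_0=x)=1$. For every bounded stopping time $T$ of the right-continuous natural filtration, the conditional law of $Z_{T+\cdot}$ given the past at $T$ is $\Pb_{Z_T}$. The \emph{cover time} is $\inf\{t: Z[0,t]=S\}$.

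As usual, a \emph{symmetric diffusion} on a continuum $X$ is specified by a finite Borel measure $\mu$ of full support and a strongly local regular Dirichlet form $(\ce,\cf)$ on $L^2(\mu)$; see \cite{FOT}. We write $\ce(f):=\ce(f,f)$, and give $\cf$ the Hilbert norm whose square is $\ce_1(f):=\ce(f)+\|f\|_2^2$. If $(P_t)$ is the semigroup, then the \emph{spectral dimension} $d_s$ is the infimum of the $\nu>0$ for which $\|P_t\|_{1\to\infty}\leq Ct^{-\nu/2}$ for $0<t\leq1$. Recall that $\|P_{2t}\|_{1\to\infty}=\|P_t\|_{2\to\infty}^2$.

Since $X$ is compact, $\cf$ contains the constants. Each $f\in\cf$ has an \emph{energy measure} $\Gamma(f)$, normalised to have mass $\ce(f)$. For every Borel set $A$, the map $f\mapsto\Gamma(f)(A)^{1/2}$ is a seminorm vanishing on constants \cite[Section~3.2]{FOT}. Moreover, by \cite[Theorem~4.3.8]{ChFu} applied to $f-g$,
\begin{equation}\label{loc}
\text{$\Gamma(f)$ and $\Gamma(g)$ agree on $\{f=g\}$ for all continuous $f,g\in\cf$.}
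\end{equation}

A \emph{local resistance form} on a continuum $X$ is a non-negative symmetric bilinear form $\ce$ on a linear space $\cf\subseteq C(X)$ containing the constants, such that
\begin{enumerate}[(R1)]
\item $\ce(f)=0$ exactly when $f$ is constant, and $\ce$ makes $\cf/\R$ a Hilbert space;
\item truncating $f\in\cf$ to $[0,1]$ gives an element of $\cf$ of no larger energy;
\item $R(x,y):=\sup\{|f(x)-f(y)|^2:\ce(f)\leq1\}$ is a compatible metric;
\item $\ce(f,g)=0$ whenever $f$ is constant on a neighbourhood of the support of $g$.
\end{enumerate}
The triangle inequality in (R3) is automatic. In fact, the restriction of $R$ to any finite set is the effective resistance of an electrical network on that set \cite{KigBook}. We need the following facts.

\begin{theorem}[{\cite[Chapters 6, 9, 10]{KigMem}, \cite[Theorem~7.2.2]{FOT}}]\label{kig}
Let $(\ce,\cf)$ be a local resistance form on a continuum $X$, and let $\mu$ be a finite measure of full support. Then $(\ce,\cf)$ is a strongly local regular Dirichlet form on $L^2(\mu)$. The associated process is a Feller diffusion with a jointly continuous heat kernel, and the expected time to hit $y$ from $x$ is at most $\mu(X)R(x,y)$.
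\end{theorem}

\subsection{Trees of geodesics}\label{trees}

Let $\rho$ be a compatible geodesic metric on $X$, scaled to have diameter at most $1$. For $n\geq0$ let $N_n:=N(\rho,2^{-n})$, and let $V_n$ be the set of centres of a cover by $N_n$ closed balls of radius $2^{-n}$. Thus $V_0$ has a single point $o$. Put $\ell_n:=2^{1-n}$.

We make the disjoint union of the $V_n$ into a rooted tree. For $n\geq1$ and $v\in V_n$, choose a \emph{parent} in $V_{n-1}$ within distance $\ell_n$ of $v$, and a geodesic $\alpha_v:[0,\ell_n]\to X$ of constant speed from $v$ to its parent. We call $\alpha_v$ an \emph{edge of level $n$}. It is $1$-Lipschitz. Edges may be constant and may intersect in $X$.

Every $x\in X$ is the limit of a branch $o=v_0,v_1,v_2,\ldots$ of this tree. Indeed, the vertices $v\in V_n$, $n\ge0$, with $\rho(x,v)\leq2\ell_n$ form an infinite subtree containing $o$, and K\"onig's lemma applies.

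\begin{lemma}[\cite{BaTu}]\label{easy}
If $\rho$ is a compatible geodesic metric on $X$, then $h(X)\leq\dimb\rho$.
\end{lemma}
\begin{proof}
Let $p>\dimb\rho$, so that $p>1$ and $\sum N_n\ell_n^p<\infty$. Allot time $2\ell_n^p$ to each edge of level $n$, and let $t(v)$ be the total time allotted to the subtree of descendants of $v$. Let $\gamma_0$ rest at $o$ throughout $[0,t(o)]$. Suppose that $\gamma_{n-1}$ rests at each $v\in V_{n-1}$ during an interval of length $t(v)$. To obtain $\gamma_n$, use that interval to visit the children $w$ of $v$ in turn: travel along the edge in time $\ell_n^p$, rest at $w$ for time $t(w)$, and return in time $\ell_n^p$.

Then $\gamma_n$ is $\ell_n^{1-p}$-Lipschitz and within $\ell_n$ of $\gamma_{n-1}$. The limit $\gamma$ visits all vertices, hence is onto, and satisfies $\rho(\gamma(s),\gamma(t))\leq\ell_n^{1-p}|s-t|+2\ell_n$ for every $n\geq1$. So $\gamma$ is $1/p$-H\"older, and rescaling gives \eqref{holder}.
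\end{proof}

\section{Geodesic metrics of small dimension}\label{geod}

In this section we prove the converse of Lemma~\ref{easy} below dimension $2$.

\begin{theorem}\label{bm}
If $h(X)<q<2$, then $X$ has a compatible geodesic metric $\rho$ with $\dimb\rho\leq q$.
\end{theorem}

Fix $p<q$, a metric $d$ and a surjection $\gamma$ satisfying \eqref{holder}. We will measure the length of a path by adding up the variations along it of a sequence of real functions. First we make a single function behave well. Then we show that two such functions can be combined if they vary on disjoint compact sets. The hypothesis $p<2$ is what allows us to keep these sets disjoint.

A \emph{$\delta$-chain} is a finite sequence $x_0,\ldots,x_m$ in $X$ with $d(x_{j-1},x_j)<\delta$ for every $j$. For a continuous $F:X\to\R^k$, its \emph{$F$-length} is $\sum_j\|F(x_j)-F(x_{j-1})\|_1$. Let $\rho_F^\delta(x,y)$ be the infimum of the $F$-lengths of the $\delta$-chains from $x$ to $y$. This is a continuous pseudometric, and it increases as $\delta$ decreases. Hence
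$$\rho_F:=\sup_{\delta>0}\rho_F^\delta$$
is a lower semicontinuous pseudometric. It satisfies $\rho_F(x,y)\geq\|F(x)-F(y)\|_1$, and it vanishes on every connected set on which $F$ is constant. By monotonicity,
\begin{equation}\label{finite}
\rho_F(x,E)=\sup_\delta\rho_F^\delta(x,E)\qquad\text{for every finite } E\subset X.
\end{equation}
Moreover,
\begin{equation}\label{mid}
\text{if $\rho_F(x,y)=D<\infty$, then $\rho_F(x,z)=\rho_F(z,y)=D/2$ for some $z$.}
\end{equation}
To see this, take a $\delta$-chain from $x$ to $y$ of $F$-length at most $D+\delta$. It has a point $z_\delta$ that splits it into two parts of $F$-length at most $D/2+o(1)$ as $\delta\to0$. An accumulation point $z$ of the $z_\delta$ is within $D/2$ of both $x$ and $y$ in each of the continuous pseudometrics $\rho_F^{\delta'}$, and hence in $\rho_F$.

\begin{lemma}\label{one}
Let $Y_0,Y_1\subset X$ be disjoint, closed and non-empty. Then there are a continuous $v:X\to[0,1]$ and a compact totally disconnected set $B\subset X\sm(Y_0\cup Y_1)$ such that $v=i$ on $Y_i$, the function $v$ is locally constant on $X\sm B$, and $N(\rho_v,r)\leq Cr^{-q}$ for $0<r\leq1$.
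\end{lemma}
\begin{proof}
Let $L:=1/d(Y_0,Y_1)$ and $u:=\min\{1,L\,d(\cdot,Y_0)\}$. We begin by filling up the local minima of $u$, using the familiar minimax formula
$$w(x):=\min\Big\{\max_Hu: H \text{ compact and connected},\ x\in H,\ H\cap Y_0\neq\emptyset\Big\}.$$
The minimum exists because the admissible sets $H$ form a non-empty compact family in the Hausdorff metric. We have $u\leq w\leq1$, and $w=i$ on $Y_i$. If $x,y$ lie in a compact connected set $S$, then
$$w(x)\leq\max\Big\{w(y),\max_Su\Big\}\leq w(y)+\max_Su-\min_Su .$$
So the oscillation of $w$ on $S$ is at most that of $u$. It follows that $w\circ\gamma$ is continuous, and hence so is $w$. Call the images under $\gamma$ of the $m$ intervals $[(j-1)/m,j/m]$ the \emph{$m$-cells}. They cover $X$, have diameter at most $m^{-1/p}$, and $w$ oscillates by at most $Lm^{-1/p}$ on each.

We claim that, for every $x\in X$ and $\delta>0$,
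\begin{equation}\label{descent}
\text{there is a $\delta$-chain from $x$ to $Y_0$ along which $w$ is non-increasing.}
\end{equation}
Let $S$ be the set of points that can be reached from $x$ by $\delta$-chains along which $w$ is non-increasing, and let $a:=\inf_Sw$. Choose $y_j\in S$ with $w(y_j)\to a$ and $y_j\to y$. Then $w(y)=a\leq w(y_j)$, so $y\in S$. Let $H$ attain the minimum in the definition of $w(y)$, and note that $w\leq a$ on $H$. Take a $\delta$-chain in $H$ from $y$ to $Y_0$. By induction along it, each of its points lies in $S$ and has $w=a$. Thus $S$ meets $Y_0$, which proves \eqref{descent}.

Next, we claim that
\begin{equation}\label{levels}
\text{$w^{-1}(t)$ is totally disconnected for almost every $t$.}
\end{equation}
Let $g_m(t)$ be $m^{-1/p}$ times the number of $m$-cells meeting $w^{-1}(t)$. Every connected subset of $w^{-1}(t)$ has diameter at most $g_m(t)$. Since $p<2$, we have $\int g_m\leq Lm^{1-2/p}\to0$. So $\liminf g_m=0$ almost everywhere by Fatou's lemma, which proves \eqref{levels}.

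Put $\theta:=q/p>1$. For $n\geq n_0$, call the open intervals of radius $2^{-\theta n}$ centred at the multiples of $2^{-n}$ in $[0,1]$ the \emph{gaps} of order $n$. Choose $n_0$ so that all gaps together have measure less than $1/2$. There is then a compact $K\subset(0,1)$ of positive measure that avoids all gaps and the exceptional values in \eqref{levels}. Define
$$\phi(t):=\frac{|K\cap[0,t]|}{|K|},\qquad v:=\phi\circ w,\qquad B:=w^{-1}(K).$$
As $K$ contains no dyadic rational, $w$ is constant on each connected subset of $B$. So $B$ is totally disconnected. Only the bound on $N(\rho_v,r)$ remains to be checked.

Fix $n\geq n_0$ and let $m:=\lceil(2L)^p2^{qn}\rceil$, so that $w$ oscillates by at most $\frac122^{-\theta n}$ on each $m$-cell. Let $E$ consist of one point from each $m$-cell. Given $x\in X$, let $t$ be the largest multiple of $2^{-n}$ with $t\leq w(x)$. Let $\delta$ be so small that $w$ changes by less than $\frac122^{-\theta n}$ in each step of a $\delta$-chain. Follow a chain as in \eqref{descent} up to its first point $y$ with $w(y)\leq t$. Then $w$ maps any $m$-cell containing $y$ into the gap of order $n$ centred at $t$, so $v=\phi(t)$ on that cell. Continue the chain inside the cell to a point of $E$. As $v$ is monotone along the resulting chain, its $v$-length is $\phi(w(x))-\phi(t)\leq2^{-n}/|K|$. By \eqref{finite} we obtain $N(\rho_v,2^{-n}/|K|)\leq m$, and the bound follows.
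\end{proof}

\begin{lemma}\label{add}
Let $F:X\to\R^k$ and $v:X\to\R$ be continuous, and locally constant outside disjoint non-empty compact sets $A$ and $B$ respectively. Suppose that $N(\rho_F,r)\leq C_1r^{-q}$ and $N(\rho_v,r)\leq C_2r^{-q}$ for $0<r\leq1$. Then for every $\eta>0$ there is $\eps>0$ such that $G:=(F,\eps v)$ satisfies
$$\rho_F\leq\rho_G\leq\rho_F+\eta\qquad\text{and}\qquad N(\rho_G,r)\leq(C_1+\eta)r^{-q}\quad(0<r\leq1).$$
\end{lemma}
\begin{proof}
Let $U$ and $V$ be the open neighbourhoods of $A$ and $B$ of radius $d(A,B)/3$, and let $S:=X\sm(U\cup V)$. Since $X$ is locally connected, the compact set $S$ is covered by finitely many connected sets on which $F$ and $v$ are both constant. So there is a finite set $E$, independent of $\eps$, with $\rho_G(x,E)=0$ for every $x\in S$. By compactness, the following holds for all small $\delta$: no step of a $\delta$-chain joins $U$ to $V$, a step with an end in $U$ does not change $v$, and a step with an end in $V$ does not change $F$.

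Let $x\in U$ and $\rho_F(x,z)\leq r$. Stop a $\delta$-chain from $x$ to $z$ when it first leaves $U$, if it ever does. The stopped chain ends in $S\cup\{z\}$, and its $G$-length equals its $F$-length. By \eqref{finite}, we get $\rho_G(x,E\cup\{z\})\leq r$. The same conclusion holds when $x\in V$ and $\rho_v(x,z)\leq r/\eps$. Therefore
\begin{equation}\label{small}
N(\rho_G,r)\leq N(\rho_F,r)+N(\rho_v,r/\eps)+\#E .
\end{equation}

The same argument shows that $X\sm U$ is covered by $n:=N(\rho_v,1)+\#E$ closed $\rho_G$-balls of radius $\eps$. Intersect these balls with $X\sm U$ and merge the sets that overlap. This partitions $X\sm U$ into finitely many compact sets $H_i$ whose $\rho_G$-diameters add up to at most $2\eps n$. Let $\delta$ also be smaller than the $d$-distances between the $H_i$. Walk along any $\delta$-chain, but on first reaching a set $H_i$ jump to the last point of the chain in $H_i$. Every step that we do not skip has an end in $U$, and so its $G$-length equals its $F$-length. The jumps cost at most $2\eps n$ in $\rho_G^\delta$. Hence
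\begin{equation}\label{large}
\rho_F\leq\rho_G\leq\rho_F+2\eps n .
\end{equation}

Since $n$ does not depend on $\eps$, we can first choose $r_0\in(0,1)$ with $n\leq\frac\eta2r_0^{-q}$. For $r\leq r_0$, inequality \eqref{small} gives
$$N(\rho_G,r)\leq(C_1+C_2\eps^q)r^{-q}+n\leq(C_1+C_2\eps^q+\eta/2)r^{-q}.$$
For $r_0\leq r\leq1$ and $2\eps n<r_0$, inequality \eqref{large} gives
$$N(\rho_G,r)\leq N(\rho_F,r-2\eps n)\leq C_1(1-2\eps n/r_0)^{-q}r^{-q}.$$
Thus every sufficiently small $\eps$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bm}]
Choose a sequence of pairs $(Y_0^k,Y_1^k)$ of disjoint non-empty closed sets such that any two distinct points lie in opposite members of some pair. We construct functions $v_k$ equal to $i$ on $Y_i^k$, each locally constant outside a compact totally disconnected set $B_k$, with the $B_k$ pairwise disjoint.

Lemma~\ref{one} provides $v_1$ and $B_1$; put $F_1:=v_1$. For $k>1$, the set $A:=B_1\cup\dots\cup B_{k-1}$ is compact and totally disconnected. So it splits into disjoint closed sets $A_0,A_1$ with $A\cap Y_i^k\subseteq A_i$. Apply Lemma~\ref{one} to the disjoint sets $Y_0^k\cup A_0$ and $Y_1^k\cup A_1$. This gives $v_k$, and a set $B_k$ that avoids $A$. Now Lemma~\ref{add}, with $\eta=2^{-k}$, gives $F_k:=(F_{k-1},\eps_kv_k)$.

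The pseudometrics $\rho_{F_k}$ satisfy $N(\rho_{F_k},r)\leq Cr^{-q}$ for $r\leq1$, with $C$ independent of $k$. They are continuous by Lemma~\ref{lsc}, and they increase uniformly to a limit $\rho$. Thus $\rho$ is continuous and $N(\rho,2r)\leq Cr^{-q}$. It separates points because the $v_k$ do, so it is a compatible metric. By \eqref{mid} and compactness it has midpoints, so it is geodesic.
\end{proof}

\section{Constructing effective resistances}\label{constr}

Let $\rho$ be a compatible geodesic metric on $X$, and recall the notation of Section~\ref{trees}. Given conductivities $a_n>0$ with $M:=\sum_{n\geq1}a_n\ell_nN_n<\infty$, put
\begin{equation}\label{energy}
\ce(f):=\sum_{n\geq1}a_n\sum_{v\in V_n}\int_0^{\ell_n}|(f\circ\alpha_v)'|^2 .
\end{equation}
Let $\cc$ be the space of those $f\in C(X)$ for which every $f\circ\alpha_v$ is absolutely continuous and $\ce(f)<\infty$. Every $1$-Lipschitz function lies in $\cc$ and has energy at most $M$. By the Cauchy--Schwarz inequality,
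\begin{equation}\label{osc}
\text{$f\in\cc$ oscillates by at most $\sqrt{\ce(f)\,\ell_n/a_n}$ on each edge of level $n$.}
\end{equation}

\begin{proposition}\label{res}
If $\dimb\rho<\nu<2$, then $X$ carries a local resistance form with $\dimb R\leq\nu/(2-\nu)$.
\end{proposition}
\begin{proof}
Let $a_n:=\ell_n^{\nu-1}$, so that $M=\sum\ell_n^\nu N_n<\infty$. We show that $(\ce,\cc)$ is as required. Let $v_0,v_1,\ldots$ be a branch converging to $x\in X$. Summing \eqref{osc} along it, we obtain
\begin{equation}\label{branch}
|f(x)-f(v_n)|^2\leq C\ell_n^{2-\nu}\ce(f)\qquad(f\in\cc,\ n\geq0).
\end{equation}
By the case $n=0$, only constants have energy zero, and an $\ce$-Cauchy sequence of functions vanishing at $o$ converges uniformly. It also converges in the Sobolev space $H^1$ on every edge. By Fatou's lemma its limit lies in $\cc$, and the convergence holds in energy. This proves (R1). Properties (R2) and (R4) hold edge by edge.

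The pseudometric $\sqrt R$ is a supremum of continuous functions, hence lower semicontinuous. Testing with distance functions gives $\sqrt R\geq\rho/\sqrt M$. By \eqref{branch}, we have $N(R,C\ell_n^{2-\nu})\leq N_n$. So (R3) follows from Lemma~\ref{lsc}, and $\dimb R\leq\dimb\rho/(2-\nu)$.
\end{proof}

Resistance and spectral dimension are linked by the inequality
\begin{equation}\label{sob}
\|f\|_\infty^2\leq Cr^{-\nu}\big(r^2\ce(f)+\|f\|_2^2\big)\qquad(f\in\cf,\ 0<r\leq1).
\end{equation}

\begin{proposition}\label{meas}
Let $(\ce,\cf)$ be any local resistance form on $X$ with $\dimb R<\nu/(2-\nu)$, where $0<\nu<2$. Then $d_s\leq\nu$ for some finite measure $\mu$ of full support.
\end{proposition}
\begin{proof}
Let $\beta:=\nu/(2-\nu)$. For each $n\geq0$, take a smallest cover of $X$ by closed $R$-balls of radius $2^{-n}$, and spread mass $2^{-\beta n}$ over each of these balls in any way. The sum $\mu$ of all these measures is finite and has full support. Let $x$ lie in a ball of the $n$th cover. Averaging $f(x)^2\leq2R(x,y)\ce(f)+2f(y)^2$ over $y$ in that ball gives
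$$f(x)^2\leq2^{2-n}\ce(f)+2^{1+\beta n}\|f\|_2^2 .$$
Choosing $2^{-n}$ comparable to $r^{2-\nu}$ yields \eqref{sob}. Apply this with $f=P_tg$ and $r^2=t$. Since $t\ce(P_tg)\leq\|g\|_2^2$ by the spectral theorem, we get $\|P_t\|_{2\to\infty}^2\leq Ct^{-\nu/2}$.
\end{proof}

Without any bound on the dimension, the energy \eqref{energy} still gives the following.

\begin{proposition}\label{two}
Every Peano continuum carries a symmetric diffusion with $d_s\leq2$.
\end{proposition}
\begin{proof}
Take a compatible geodesic metric \cite{Bing,Moise}, and let $a_n:=1/N_n$. Let $\mu$ be the sum, over all $n\geq1$ and $v\in V_n$, of $b_n$ times the image of Lebesgue measure under $\alpha_v$. Here $b_1:=1$, and the other $b_n>0$ are chosen below. For $f\in\cc$, some point on an edge of level $1$ has $|f|\leq\|f\|_2$. By \eqref{osc} there are therefore constants $C_n\geq1$, independent of $b_2,b_3,\ldots$, with $|f|\leq C_n\ce_1(f)^{1/2}$ on all edges of level $n$. Put $b_n:=1/(N_nC_n^n)$ for $n\geq2$. Then $\mu$ is finite and has full support, and for every $k\in[2,\infty)$ we have
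\begin{equation}\label{lk}
\|f\|_k^k\leq\ce_1(f)^{k/2}\sum_nb_nN_n\ell_nC_n^k ,
\end{equation}
where the series converges.

Convergence in $L^2(\mu)$ implies convergence in $L^2$ on each edge. Hence $(\ce,\cc)$ is closable, and on its closure the energy is still given by \eqref{energy}, with weak derivatives. The closure is a Dirichlet form \cite[Theorem~3.1.1]{FOT}. It is strongly local by \eqref{energy}, and regular because $\cc$ contains the Lipschitz functions. It inherits \eqref{lk}. By Varopoulos' theorem \cite[Section~2.4]{Dav}, the inequality $\|f\|_k^2\leq C\ce_1(f)$ with $k=2\nu/(\nu-2)$ implies $\|P_t\|_{1\to\infty}\leq Ct^{-\nu/2}$ for $t\leq1$. This applies to every $\nu>2$.
\end{proof}

\section{The intrinsic metric}\label{intr}

We now go back from a diffusion to a geodesic metric. As in \cite{HKT}, we use the intrinsic metric with respect to a measure that dominates enough energy measures. The fact that compatible intrinsic metrics are length metrics is due to Sturm and Stollmann (see \cite{Sto}); we include the short argument.

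\begin{proposition}\label{back}
Consider a symmetric diffusion on a continuum $X$ for which $\cf$ embeds compactly into $C(X)$ and \eqref{sob} holds. Then $X$ has a compatible geodesic metric $\rho$ with $\dimb\rho\leq\nu$.
\end{proposition}
\begin{proof}
By regularity there are $f_1,f_2,\ldots\in\cf$ that separate points. Scale them so that $m:=\mu+\sum_i\Gamma(f_i)$ is finite, and define
$$\cl:=\{f\in\cf:\Gamma(f)\leq m\},\qquad\rho(x,y):=\sup_{f\in\cl}|f(x)-f(y)|.$$
The set $\cl$ is convex and closed in $\cf$, and $\ce$ is bounded on it. By weak compactness, it is closed under uniform limits. It is also closed under changing sign, under adding constants and, by \eqref{loc}, under taking maxima and minima.

For fixed $x$, the functions $\min\{1,|f-f(x)|\}$ with $f\in\cl$ form a bounded subset of $\cf$, so they are equicontinuous. Hence $\rho(x,y)\to0$ as $y\to x$. Since $X$ is connected, $\rho$ is finite and continuous. It separates points because $f_i\in\cl$, so it is a compatible metric. The function $\rho_x:=\rho(x,\cdot)$ is the supremum of the upward directed family $\{f\in\cl:f(x)=0\}$. By Dini's theorem, $\rho_x\in\cl$.

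Suppose that $x,y$ have no midpoint. By compactness there is $a>\rho(x,y)/2$ with $\max\{\rho_x,\rho_y\}\geq a$ everywhere. At each point, the function
$$f:=(a-\rho_x)^+-(a-\rho_y)^+$$
agrees with $(a-\rho_x)^+$ or with $-(a-\rho_y)^+$. So $f\in\cl$ by \eqref{loc}. But $f(x)-f(y)=2a>\rho(x,y)$, a contradiction. Thus $\rho$ is geodesic.

Finally, let $B$ be the open $\rho$-ball of radius $r\leq1$ about $x$, and let $f:=(r-\rho_x)^+$. Then $\ce(f)\leq m(B)$ by \eqref{loc}, and $\|f\|_2^2\leq r^2m(B)$. As $f(x)=r$, inequality \eqref{sob} gives $m(B)\geq r^\nu/C$. So there are at most $Cr^{-\nu}$ disjoint such balls, and $N(\rho,2r)\leq Cr^{-\nu}$.
\end{proof}

\begin{corollary}\label{lower}
Let $X$ be a continuum.
\begin{enumerate}[\rm(a)]
\item If $X$ carries a symmetric diffusion with $d_s<\nu<2$, then it has a compatible geodesic metric of box dimension at most $\nu$.
\item If $X$ carries a local resistance form, then $h(X)\leq2$.
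\end{enumerate}
\end{corollary}
\begin{proof}
(a) For $f\in\cf$ and $s\leq1$, the spectral theorem gives $\|P_sf-f\|_2^2\leq s\ce(f)$. Hence
$$\|P_{2s}f-P_sf\|_\infty\leq\|P_s\|_{2\to\infty}\|P_sf-f\|_2\leq Cs^{1/2-\nu/4}\ce(f)^{1/2}.$$
Since $\nu<2$, we can sum over $s=t/2,t/4,\ldots$ to obtain
\begin{equation}\label{approx}
\|f-P_tf\|_\infty\leq Ct^{1/2-\nu/4}\ce(f)^{1/2}\qquad(0<t\leq1).
\end{equation}
Together with $\|P_tf\|_\infty\leq Ct^{-\nu/4}\|f\|_2$, this is \eqref{sob} with $r^2=t$. Continuous functions are dense in $\cf$ and $\mu$ has full support, so $\cf$ embeds into $C(X)$. The operator $P_{t/2}$ has a bounded kernel, so it is compact on $L^2$, and therefore $P_t:L^2\to L^\infty$ is compact. By \eqref{approx}, the embedding is a norm limit of compact operators. Now apply Proposition~\ref{back}.

(b) Choose any finite measure of full support, and use Theorem~\ref{kig}. Since $|f(x)-f(y)|^2\leq R(x,y)\ce(f)$, we have $\|f\|_\infty^2\leq C\ce_1(f)$, and the embedding into $C(X)$ is compact by the Arzel\`a--Ascoli theorem. In particular \eqref{sob} holds with $\nu=2$. Apply Proposition~\ref{back} and Lemma~\ref{easy}.
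\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{easy} and Theorem~\ref{bm}, statements (i) and (ii) are equivalent, and the infimum in (ii) is $h$. Proposition~\ref{res}, Proposition~\ref{meas} and Corollary~\ref{lower}(a) give (ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(ii). If $\beta$ and $\sigma$ are the infima in (iii) and (iv), then the same three results give
$$\beta\leq\frac h{2-h},\qquad\frac\sigma{2-\sigma}\leq\beta,\qquad h\leq\sigma .$$
As $t/(2-t)$ is strictly increasing on $[0,2)$, these are all equalities.
\end{proof}

Corollary~\ref{szp} follows from Theorem~\ref{main} and Proposition~\ref{two}.

\section{The trace of a diffusion}\label{traces}

In this section we prove Theorem~\ref{trace}. The first step is to introduce coordinates in which the process is a continuous semimartingale. The use of resolvents for this purpose is classical; see \cite{CJPS}. In the absence of the Feller property they need not be continuous functions, but they are continuous along the path.

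\begin{lemma}\label{coord}
For every diffusion on a Polish space $S$ there are bounded Borel functions $u_1,u_2,\ldots$ that separate the points of $S$, such that under every $\Pb_x$ each $u_i(Z)$ is a semimartingale with almost surely continuous paths.
\end{lemma}
\begin{proof}
For bounded continuous $f$ and $\lambda>0$, let $H:=\int_0^\infty e^{-\lambda s}f(Z_s)\,ds$ and $u(x):=\Ex_xH$. Then $\lambda u\to f$ pointwise as $\lambda\to\infty$, so countably many such functions $u$ separate points.

Fix $x$, let $(\mathcal G_t)$ be the usual augmentation of the natural filtration under $\Pb_x$, and put
$$M_t:=\int_0^te^{-\lambda s}f(Z_s)\,ds+e^{-\lambda t}u(Z_t).$$
Since $Z$ is continuous and $u$ is Borel, $M$ is predictable. By the strong Markov property, $M_T=\Ex_x[H\mid\mathcal G_T]$ for every bounded stopping time $T$. Optional processes that agree almost surely at every bounded stopping time are indistinguishable \cite[IV.86]{DeMe}. So $M$ is indistinguishable from the c\`adl\`ag version of the martingale $\Ex_x[H\mid\mathcal G_t]$. A predictable c\`adl\`ag martingale is almost surely continuous \cite[Proposition~25.16]{Kal}. Solving for $u(Z_t)$ completes the proof.
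\end{proof}

The second step is L\'evy's theorem that the planar Brownian path has area zero, in a form that allows arbitrary and degenerate covariances. We claim no priority for it, and give a proof based on the classical logarithmic cut-off functions.

\begin{lemma}\label{null}
The range of a continuous semimartingale $W$ in $\R^2$ almost surely has Lebesgue measure zero.
\end{lemma}
\begin{proof}
Write $W=W_0+M+A$, where $M$ is a continuous local martingale and $A$ is continuous and of finite variation. Let $\tau:=\tr\langle M\rangle$. Then $d\langle M\rangle=c\,d\tau$, where $c$ takes values in the positive semidefinite matrices of trace $1$. By stopping, we may assume that $\tau$ and the variation of $A$ are bounded. For a $2\times2$ matrix $a$, let $\|a\|$ be its Hilbert--Schmidt norm, and let $a^\circ:=a-\frac12(\tr a)I$. We claim that there is an absolute constant $C$ such that, for fixed $s<t$, almost surely
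\begin{equation}\label{area}
|W[s,t]|\leq C\int_s^t\|c^\circ\|\,d\tau .
\end{equation}

Fix a smooth $\psi:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $k\geq1$ let $\phi_k(z):=\psi(-k^{-1}\log|z|)$, with $\phi_k(0):=1$. This function is smooth and vanishes for $|z|\geq e^{-k}$. Its derivatives are supported on the annulus $e^{-2k}\leq|z|\leq e^{-k}$, where
$$|\nabla\phi_k|\leq\frac C{k|z|},\qquad\|D^2\phi_k\|\leq\frac C{k|z|^2},\qquad|\Delta\phi_k|\leq\frac C{k^2|z|^2}.$$
The integral of $|z|^{-2}$ over this annulus is $2\pi k$. Hence $\int\|D^2\phi_k\|\leq C$, while the integrals of $\phi_k$, $|\nabla\phi_k|$, $|\nabla\phi_k|^2$ and $|\Delta\phi_k|$ all tend to $0$.

If $z\in W[s,t]$, then $\phi_k(W-z)$ reaches the value $1$ during $[s,t]$. By It\^o's formula,
$$\mathbf 1\{z\in W[s,t]\}\leq\frac12\int_s^t\|D^2\phi_k(W-z)\|\,\|c^\circ\|\,d\tau+e_k(z),$$
where
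\begin{multline*}
e_k(z):=\phi_k(W_s-z)+\int_s^t|\nabla\phi_k(W-z)|\,|dA|+\frac14\int_s^t|\Delta\phi_k(W-z)|\,d\tau\\
+\sup_{s\leq r\leq t}\Big|\int_s^r\nabla\phi_k(W-z)\cdot dM\Big| .
\end{multline*}
(It\^o's formula itself supplies a version of the stochastic integral that is measurable in $z$.) Integrate over $z$ in a disc $D$. By Fubini's theorem, the contributions of the first three terms of $e_k$ tend to $0$. By the Cauchy--Schwarz and Doob inequalities, the contribution of the last term has expectation at most $2\big(|D|\,\Ex\tau_t\int|\nabla\phi_k|^2\big)^{1/2}$, which also tends to $0$. Letting $k\to\infty$ and then $D\uparrow\R^2$ proves \eqref{area}.

Now apply \eqref{area} to $LW$, where $L$ is an invertible matrix. We find that almost surely, for all rational $s<t$ and all invertible rational $L$,
$$|W[s,t]|\leq C\int_s^t\Phi_L(c)\,d\tau,\qquad\text{where }\Phi_L(c):=\frac{\|(LcL^T)^\circ\|}{|\det L|}.$$
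The non-decreasing function $g(t):=|W[0,t]|$ satisfies $g(t)-g(s)\leq|W[s,t]|$. So $g$ is continuous, and $dg$ has a density with respect to $d\tau$ that is at most $C\inf_L\Phi_L(c)$.

By continuity in $L$, this infimum may be taken over all invertible real matrices, and then it is $0$. Indeed, if $c$ is invertible, take $L=c^{-1/2}$. Otherwise take $L=(c+\eps I)^{-1/2}$ with $\eps\to0$; then $LcL^T$ stays bounded while $\det L\to\infty$. Thus $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trace}]
Let the $u_i$ be as in Lemma~\ref{coord}. Polynomials in the $u_i(Z)$ are continuous semimartingales. So almost surely the following hold for every $T$, where $K:=Z[0,T]$.
\begin{enumerate}[(a)]
\item Each $u_i$ is continuous on $K$, because $Z:[0,T]\to K$ is a quotient map.
\item Every pair of rational polynomials in the $u_i$ maps $K$ onto a null subset of $\R^2$, by Lemma~\ref{null}.
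\item For every $p>2$ and every $i$, there is a continuous non-decreasing function $\omega_i$ with $\omega_i(0)=0$ and $|u_i(Z_t)-u_i(Z_s)|^p\leq\omega_i(t)-\omega_i(s)$ for $0\leq s\leq t\leq T$.
\end{enumerate}
For (c), recall that a continuous local martingale is a Brownian motion run at the clock of its quadratic variation, and that Brownian paths are locally $1/p$-H\"older. So for $\omega_i$ we can take a random multiple of the sum of the quadratic variation of $u_i(Z)$ and the variation of its drift.

By (a) and the Stone--Weierstrass theorem, the maps in (b) are dense in $C(K,\R^2)$. Translating them slightly, we see that every continuous map $K\to\R^2$ can be uniformly approximated by maps that omit any prescribed value. But a compact metric space of dimension at least $2$ has a map to the plane with a \emph{stable} value, that is, one attained by all nearby maps \cite[Theorem~VI.2]{HuWa}. Hence $K$ has dimension at most $1$.

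Given $p>2$, choose $c_i>0$ with $c_i\|u_i\|_\infty\leq2^{-i}$ and $c_i^p\omega_i(T)\leq2^{-i}$. By (a), $d(x,y):=\sup_ic_i|u_i(x)-u_i(y)|$ is a compatible metric on $K$. The function $\omega(t):=t+\sum_ic_i^p\omega_i(t)$ is continuous and strictly increasing, and $d(Z_s,Z_t)^p\leq|\omega(t)-\omega(s)|$. So $Z\circ\omega^{-1}$ is a $1/p$-H\"older map onto $K$, and $h(K)\leq p$.
\end{proof}

{\bf Remark:} The simple Markov property would not suffice. Take a closed curve that fills the square and is one-to-one outside a null set of times, and run along it at unit speed from a uniformly random time. At each fixed time the position almost surely determines the whole path, so this is a stationary Markov process. Time-homogeneity is needed too: even Brownian motion with a deterministic time-dependent drift can fill an open set \cite{APV}.

\section{Cover times}\label{covering}

To pass from effective resistances to cover times we use two standard results. By Dudley's theorem \cite{Dud}, a centred Gaussian process $G$ with $\Ex(G_x-G_y)^2\leq R(x,y)$ has a continuous version if
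\begin{equation}\label{dudley}
\int_0^1\sqrt{\log N(R,r^2)}\,dr<\infty .
\end{equation}
By a theorem of Marcus and Rosen \cite{MaRo}, a symmetric Feller process with a finite continuous $1$-potential density has jointly continuous local times if the Gaussian process with that density as its covariance has a continuous version.

\begin{lemma}\label{fincov}
In the setting of Theorem~\ref{kig}, suppose that \eqref{dudley} holds. Then the expected cover time is bounded uniformly in the starting point.
\end{lemma}
\begin{proof}
The $1$-potential density is the reproducing kernel of $(\cf,\ce_1)$. The Gaussian process with this covariance satisfies
$$\Ex(G_x-G_y)^2=\sup\{|f(x)-f(y)|^2:\ce_1(f)\leq1\}\leq R(x,y).$$
So there are jointly continuous local times $L_t^y$. They are the densities of the occupation measure with respect to $\mu$, and therefore $L_1^y=0$ for all $y$ outside the closed set $Z[0,1]$. On the other hand, $L_1^x>0$ almost surely under $\Pb_x$. By continuity, each $x$ has a neighbourhood $U_x$ with $\Pb_x(U_x\subseteq Z[0,1])\geq1/2$.

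To cover $U_x$ from any starting point, wait until $Z$ hits $x$, let it run for one unit of time, and repeat until this succeeds. By the strong Markov property and Theorem~\ref{kig}, the expected time needed is at most $2(1+\mu(X)\max R)$. Finitely many of the $U_x$ cover $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
If $h(X)<2$, then Theorem~\ref{main} provides a local resistance form with $\dimb R<\infty$. It satisfies \eqref{dudley}, so (i) follows from Theorem~\ref{kig} and Lemma~\ref{fincov}. Part (ii) follows from Corollary~\ref{lower}(b) and Theorem~\ref{trace}.
\end{proof}

We end with the examples promised in the Introduction. Banakh and Tuncali \cite{BaTu} already showed that having a basis with finite frontiers does not bound $h$. The well-known diamond fractals illustrate this explicitly.

\medskip
{\em Example 1:} Let $m,k\geq2$. Start with an edge of length $1$. Repeatedly replace each edge by $m$ internally disjoint paths between its endpoints, each made of $k$ edges that are $k$ times shorter. The limit is a geodesic continuum $D_{m,k}$. Each of the $(mk)^n$ edges of the $n$th graph gives rise to a subcontinuum $Q$ of diameter $k^{-n}$. These cover $D_{m,k}$ and meet only at their endpoints, so there is a basis with finite frontiers. We claim that
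$$h(D_{m,k})=1+\frac{\log m}{\log k}.$$

The upper bound follows from Lemma~\ref{easy}. For the lower bound, let $d$ and $\gamma$ satisfy \eqref{holder}. Let $\Delta$ be the $d$-distance between the ends of the original edge, and $\Delta_Q$ that between the endpoints of $Q$. The $n$th graph is the union of $m^n$ edge-disjoint paths between the original ends, so $\sum_Q\Delta_Q\geq m^n\Delta$. Each $Q$ is connected, so it has a point at distance at least $\Delta_Q/2$ from both of its endpoints. To visit this point, $\gamma$ must spend time at least $(\Delta_Q/2)^p$ in $Q$ away from the endpoints. By convexity,
$$1\geq\sum_Q(\Delta_Q/2)^p\geq(mk)^n\Big(\frac\Delta{2k^n}\Big)^p$$
for every $n$. Thus $k^p\geq mk$, as claimed.

So $D_{2,3}$ is covered by a diffusion, while $D_{3,2}$ is covered by none and carries no local resistance form.

\medskip
{\em Example 2:} The square has $h=2$, by Lemma~\ref{easy} and because each of its compatible metrics has Hausdorff dimension at least $2$ \cite{HuWa}. By Theorem~\ref{trace}, no diffusion covers it.

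Now let $X$ be obtained by gluing the spaces $D_{m,m+1}$, $m\geq2$, at one end of their original edges, scaled so that their diameters tend to $0$. The lower bound of Example~1 applies inside each of them, so $h(X)\geq2$. Each $D_{m,m+1}$ carries a local resistance form $\ce_m$ whose resistance $R_m$ has finite box dimension. Given constants $c_m>0$, let $\delta_m^2:=\max R_m/c_m$. If $\delta_m\to0$, then $\sum c_m\ce_m$ is a local resistance form on $X$, whose resistance $R$ equals $R_m/c_m$ on the $m$th piece. Moreover,
$$\int_0^1\sqrt{\log N(R,r^2)}\,dr\leq\sum_m\int_0^{\delta_m}\sqrt{\log\big(1+N(R_m,c_mr^2)\big)}\,dr .$$
The $m$th term is a finite constant, independent of $c_m$, times $c_m^{-1/2}$. So \eqref{dudley} holds if the $c_m$ grow fast enough. By Lemma~\ref{fincov}, $X$ is covered by a diffusion, and hence $h(X)=2$ by Theorem~\ref{cover}.

\section{Outlook}

Example~2 shows that a criterion for covering at $h=2$ has to be finer than the H\"older dimension. This is also the only value of $h$ at which giving up symmetry could help.

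\begin{question}
If some diffusion covers a continuum $X$ in finite time, must there be a symmetric one that does?
\end{question}

The proof of Theorem~\ref{bm} uses $p<2$ only in \eqref{levels}. That step cannot survive in topological dimension $2$, where no totally disconnected set need separate the space. The statement itself may still be true.

\begin{problem}
Is $h(X)$ the infimum of the box dimensions of the compatible geodesic metrics for every Peano continuum $X$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{APV}
T.~Antunovi\'c, Y.~Peres, and B.~Vermesi.
\newblock Brownian motion with variable drift can be space-filling.
\newblock arXiv:1003.0228.

\bibitem{BaVe}
M.~Badger and V.~Vellis.
\newblock H\"older parameterization of iterated function systems and a self-affine phenomenon.
\newblock {\em Anal.\ Geom.\ Metr.\ Spaces}, 9:90--119, 2021.

\bibitem{BaTu}
T.~Banakh and M.~Tuncali.
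\newblock Controlled Hahn--Mazurkiewicz theorem and some new dimension functions of Peano continua.
\newblock {\em Topology Appl.}, 154:1286--1297, 2007.

\bibitem{BaPe}
M.~T. Barlow and E.~A. Perkins.
\newblock Brownian motion on the Sierpinski gasket.
\newblock {\em Probab.\ Theory Related Fields}, 79:543--623, 1988.

\bibitem{Bing}
R.~H. Bing.
\newblock Partitioning a set.
\newblock {\em Bull.\ Amer.\ Math.\ Soc.}, 55, 1949.

\bibitem{BBI}
D.~Burago, Yu.~Burago, and S.~Ivanov.
\newblock {\em A Course in Metric Geometry}.
\newblock Amer.\ Math.\ Soc., 2001.

\bibitem{ChFu}
Z.-Q. Chen and M.~Fukushima.
\newblock {\em Symmetric Markov Processes, Time Change, and Boundary Theory}.
\newblock Princeton University Press, 2012.

\bibitem{CJPS}
E.~\c{C}inlar, J.~Jacod, P.~Protter, and M.~J. Sharpe.
\newblock Semimartingales and Markov processes.
\newblock {\em Z.\ Wahrsch.\ Verw.\ Gebiete}, 54:161--219, 1980.

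\bibitem{Dav}
E.~B. Davies.
\newblock {\em Heat Kernels and Spectral Theory}.
\newblock Cambridge University Press, 1989.

\bibitem{DeMe}
C.~Dellacherie and P.-A. Meyer.
\newblock {\em Probabilities and Potential}.
\newblock North-Holland, 1978.

\bibitem{Dud}
R.~M. Dudley.
\newblock The sizes of compact subsets of Hilbert space and continuity of Gaussian processes.
\newblock {\em J.\ Funct.\ Anal.}, 1:290--330, 1967.

\bibitem{FOT}
M.~Fukushima, Y.~Oshima, and M.~Takeda.
\newblock {\em Dirichlet Forms and Symmetric Markov Processes}.
\newblock De Gruyter, second edition, 2011.

\bibitem{gl}
A.~Georgakopoulos.
\newblock On graph-like continua of finite length.
\newblock arXiv:1401.5946.

\bibitem{bmg}
A.~Georgakopoulos and K.~Kolesko.
\newblock Brownian motion on graph-like spaces.
\newblock arXiv:1405.6580.

\bibitem{HKT}
M.~Hinz, D.~J. Kelleher, and A.~Teplyaev.
\newblock Metrics and spectral triples for Dirichlet and resistance forms.
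\newblock arXiv:1309.5937.

\bibitem{HuWa}
W.~Hurewicz and H.~Wallman.
\newblock {\em Dimension Theory}.
\newblock Princeton University Press, 1941.

\bibitem{Kal}
O.~Kallenberg.
\newblock {\em Foundations of Modern Probability}.
\newblock Springer, second edition, 2002.

\bibitem{KigDen}
J.~Kigami.
\newblock Harmonic calculus on limits of networks and its application to dendrites.
\newblock {\em J.\ Funct.\ Anal.}, 128:48--86, 1995.

\bibitem{KigBook}
J.~Kigami.
\newblock {\em Analysis on Fractals}.
\newblock Cambridge University Press, 2001.

\bibitem{KigMem}
J.~Kigami.
\newblock Resistance forms, quasisymmetric maps and heat kernel estimates.
\newblock {\em Mem.\ Amer.\ Math.\ Soc.}, 216(1015), 2012.

\bibitem{KigPar}
J.~Kigami.
\newblock {\em Geometry and Analysis of Metric Spaces via Weighted Partitions}.
\newblock Lecture Notes in Mathematics 2265. Springer, 2020.

\bibitem{MaRo}
M.~B. Marcus and J.~Rosen.
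\newblock Sample path properties of the local times of strongly symmetric Markov processes via Gaussian processes.
\newblock {\em Ann.\ Probab.}, 20:1603--1684, 1992.

\bibitem{Moise}
E.~E. Moise.
\newblock Grille decomposition and convexification theorems for compact metric locally connected continua.
\newblock {\em Bull.\ Amer.\ Math.\ Soc.}, 55, 1949.

\bibitem{Sas}
K.~Sasaya.
\newblock Some inequalities between Ahlfors regular conformal dimension and spectral dimensions for resistance forms.
\newblock arXiv:2211.11473.

\bibitem{Sto}
P.~Stollmann.
\newblock A dual characterization of length spaces with application to Dirichlet metric spaces.
\newblock {\em Studia Math.}, 198:221--233, 2010.

\bibitem{ThVe}
C.~Thomassen and A.~Vella.
\newblock Graph-like continua, augmenting arcs, and Menger's theorem.
\newblock {\em Combinatorica}, 28:595--623, 2008.

\end{thebibliography}
\end{document}
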